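\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\W}{\mathsf{W}}

\begin{document}

\title[Matrices of Barvinok rank two]{A short determination of the
  topology of the space of Barvinok rank two matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $B_{d,n}$ be the space of real $d\times n$ matrices of Barvinok
  rank two, taken up to translation and positive rescaling. Hultman
  and Jonsson proved that it is homeomorphic to
  $(S^{d-2}\times S^{n-2})/\Z_2$, and they found its integral
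  homology. We give short, self-contained proofs of both results. The
  homeomorphism is the formula $(x,y)\mapsto(\min(x_i,y_j))$, where
  $x$ and $y$ each have smallest coordinate $0$ and largest
  coordinate $1$. No trees or triangulations are involved. The
  homology is read off from the exact sequence of one pair, and the
  same argument covers $(S^{d-2}\times X)/\Z_2$ for any finite free
  $\Z_2$-complex $X$ of dimension at most $d-2$.
\end{abstract}

\maketitle

\section{Introduction}

Tropical linear algebra is linear algebra over $\R$ with the
operations $a\oplus b=\min(a,b)$ and $a\odot b=a+b$. Definitions of
the rank of a matrix that agree over a field no longer agree in this
setting; see Develin, Santos and Sturmfels \cite{DSS}. One of them,
the \emph{Barvinok rank}, counts how many vectors are needed to
produce all the columns as tropical linear combinations. It comes from
work on polynomially solvable cases of the travelling salesman problem
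\cite{BFJTWW}.

Fix $d,n\ge 2$. The Barvinok rank of a $d\times n$ matrix is
unaffected by adding constants to rows and columns, or by multiplying
the matrix by a positive number. Write $B_{d,n}$ for the space of
matrices of Barvinok rank two modulo these operations. Develin
\cite{Develin} described this space in terms of trees, found its
homology for $d=3$, and conjectured that it is always a manifold.
Hultman and Jonsson \cite{HJ} answered with the two theorems below,
which we shall reprove.

\begin{theorem}[Hultman and Jonsson]\label{th:manifold}
  There is a homeomorphism
  \[
  B_{d,n}\cong (S^{d-2}\times S^{n-2})/\Z_2,
  \]
  where $\Z_2$ acts by $(u,v)\mapsto(-u,-v)$.
\end{theorem}

\begin{theorem}[Hultman and Jonsson]\label{th:homology}
  The reduced homology $\widetilde H_*(B_{d,n};\Z)$ is the direct sum
  of the following groups:
  \begin{itemize}
  \item $\Z$ in degree $d-2$, if $d$ is odd;
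  \item $\Z$ in degree $n-2$, if $n$ is odd;
  \item $\Z$ in degree $d+n-4$, if $d+n$ is even;
  \item $\Z_2$ in each odd degree $i$ with $1\le i\le\min\{d,n\}-3$;
  \item $\Z_2$ in each even degree $i$ with
    $\max\{d,n\}-2\le i\le d+n-5$.
  \end{itemize}
\end{theorem}

The action in Theorem~\ref{th:manifold} is free, so $B_{d,n}$ is a
closed manifold, as Develin predicted.

The proof of Theorem~\ref{th:manifold} in \cite{HJ} takes as input
Develin's realization of a complex of trees. It identifies that
complex with a quotient of the order complex of a product of two
truncated Boolean lattices, and then compares this order complex with
a product of spheres. We go directly from the definition of Barvinok
rank to the spheres, using the matrices $(\min(x_i,y_j))$. Such
matrices are implicit in the tree picture. Cai, Lee and Yu
\cite[\S 2]{CLY}, building on Markwig and Yu \cite{MY}, express the
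entries of a matrix of tropical rank two as lengths of overlaps of
paths in a rooted tree. When the internal edges form a path with the
root at one end, these lengths are minima. Our observation is that,
once $x$ and $y$ are made to span the same interval, each of them
ranges over a sphere, and existence and uniqueness take a few lines
each. The theory of trees is then not needed.

Theorem~\ref{th:homology} is obtained in \cite{HJ} from a K\"unneth
argument with $2$ inverted, together with discrete Morse theory. The
manifolds in question are the real projective quadrics, and their
integral cohomology, including its ring structure, has also been
computed by Davis \cite{Davis}, using a spectral sequence, and by
Hornbostel, Xie and Zibrowius \cite{HXZ}, using a minimal cell
structure and the degrees of its attaching maps. For the groups alone,
the exact sequence of a disc bundle relative to its sphere bundle is
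enough. This is the classical Gysin method, for which we claim no
credit. Davis applies it to these spaces with mod $2$ coefficients,
splitting the sequence by a section
\cite[proof of Theorem~2.1]{Davis}. Here the relative term is read off
from the cells over $\Z$, and the sequence splits for reasons of
dimension. Only the basic facts of cellular homology \cite{Hatcher}
are used.

Section~\ref{se:rank} contains the definitions from tropical
convexity. We prove Theorem~\ref{th:manifold} in
Section~\ref{se:manifold} and Theorem~\ref{th:homology} in
Section~\ref{se:homology}.

\section{Tropical convexity and Barvinok rank}\label{se:rank}

The \emph{tropical convex hull} of $v_1,\dots,v_r\in\R^d$ consists of
the vectors
\[
\lambda_1\odot v_1\oplus\dots\oplus\lambda_r\odot v_r,
\qquad \lambda_1,\dots,\lambda_r\in\R,
\]
with the operations taken coordinatewise \cite{DS}.

\begin{definition}
  A real $d\times n$ matrix has \emph{Barvinok rank} $r$ if its
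  columns lie in the tropical convex hull of $r$ vectors, but not in
  that of fewer.
\end{definition}

Thus $M$ has Barvinok rank one if and only if $M_{ij}=a_i+b_j$, and
Barvinok rank at most two if and only if
\begin{equation}\label{eq:rank}
  M_{ij}=\min(a_i+b_j,\;c_i+e_j),
\end{equation}
for some $a,c\in\R^d$ and $b,e\in\R^n$.

Call $M$ and $M'$ \emph{equivalent}, written $M\sim M'$, if
\begin{equation}\label{eq:equiv}
  M'_{ij}=\lambda M_{ij}+r_i+s_j
\end{equation}
for some $\lambda>0$, $r\in\R^d$ and $s\in\R^n$. Equivalent matrices
have the same Barvinok rank, and the matrices of Barvinok rank one are
those equivalent to $0$.

\section{The space of Barvinok rank two matrices}\label{se:manifold}

We use the same representatives as \cite{HJ}.

\begin{definition}
  The subspace $B_{d,n}\subset\R^{dn}$ consists of the matrices of
  Barvinok rank two that have first row zero, minimum zero in each
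  row, and Euclidean norm one.
\end{definition}

Given $M$ of Barvinok rank two, subtract the first row from every row,
then subtract from each row its minimum. The result is equivalent to
$M$, hence nonzero, and dividing by its norm gives a matrix
$\nu(M)\in B_{d,n}$. The map $\nu$ is continuous, fixes $B_{d,n}$
pointwise, and is unchanged by the substitution \eqref{eq:equiv}. So
$\nu(M)=\nu(M')$ if and only if $M\sim M'$. Since a retraction is a
quotient map, $B_{d,n}$ is the space of equivalence classes.

\subsection{Two point configurations on an interval}

For $m\ge 2$, let
\[
\Sigma_m=\{x\in\R^m:\min x=0,\ \max x=1\},
\]
with the involution $x\mapsto\bar x=\one-x$, where
$\one=(1,\dots,1)$. Projecting orthogonally to the hyperplane
$\one^\perp$ and dividing by the norm maps $\Sigma_m$ homeomorphically
onto the unit sphere of that hyperplane. The inverse is
$u\mapsto(u-(\min u)\one)/(\max u-\min u)$. Hence
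$\Sigma_m\cong S^{m-2}$, and $x\mapsto\bar x$ becomes the antipodal
map.

For $x\in\R^d$ and $y\in\R^n$, define the matrix $A(x,y)$ by
\[
A(x,y)_{ij}=\min(x_i,y_j).
\]
It has the form \eqref{eq:rank}, so its Barvinok rank is at most two.

\begin{lemma}\label{le:exist}
  Every matrix $M$ of Barvinok rank two is equivalent to $A(x,y)$ for
  some $(x,y)\in\Sigma_d\times\Sigma_n$.
\end{lemma}

\begin{proof}
  Subtracting $c_i+b_j$ from \eqref{eq:rank} shows that
  $M\sim A(x,y)$ with $x=a-c$ and $y=e-b$. If $x_i>\max y$, then
  lowering $x_i$ to $\max y$ does not change $A(x,y)$. If
  $x_i<\min y$, then raising $x_i$ to $\min y$ adds a constant to row
  $i$. We may therefore assume that
  $\min y\le\min x\le\max x\le\max y$.

  By the same argument for columns, we may next move each $y_j$ to the
  nearest point of $[\min x,\max x]$. Now $x$ and $y$ have the same
  minimum $\alpha$ and the same maximum $\beta$. Since $M\not\sim 0$,
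  we have $\alpha<\beta$. Apply $t\mapsto(t-\alpha)/(\beta-\alpha)$ to
  all coordinates of $x$ and $y$. This applies the same map to the
  entries of $A(x,y)$, so it preserves the equivalence class.
\end{proof}

\begin{lemma}\label{le:unique}
  Let $(x,y),(x',y')\in\Sigma_d\times\Sigma_n$. Then $A(x,y)$ has
  Barvinok rank two, and $A(x',y')\sim A(x,y)$ if and only if
  $(x',y')$ equals $(x,y)$ or $(\bar x,\bar y)$.
\end{lemma}

\begin{proof}
  The ``if'' part is the identity
  \begin{equation}\label{eq:flip}
    \min(1-x_i,1-y_j)=\min(x_i,y_j)+1-x_i-y_j.
  \end{equation}
  For the rest, consider the tropical distance between two rows of a
  matrix,
  \[
  \delta_{ik}(M)=\max_j(M_{ij}-M_{kj})-\min_j(M_{ij}-M_{kj}).
  \]
  The substitution \eqref{eq:equiv} multiplies it by $\lambda$. If
  $x_i\ge x_k$, then $\min(x_i,y_j)-\min(x_k,y_j)$ lies between $0$
  and $x_i-x_k$, and it takes these two values when $y_j=0$ and
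  $y_j=1$. Thus
  \[
  \delta_{ik}(A(x,y))=|x_i-x_k|\qquad\text{for all $i$ and $k$.}
  \]
  In particular $A(x,y)\not\sim 0$, so its Barvinok rank is two.

  Suppose that \eqref{eq:equiv} holds with $M=A(x,y)$ and
  $M'=A(x',y')$. Then $|x'_i-x'_k|=\lambda|x_i-x_k|$, and maximizing
  over $i$ and $k$ gives $\lambda=1$. Choose $p$ and $q$ with $x_p=0$
  and $x_q=1$. Then $\{x'_p,x'_q\}=\{0,1\}$, and by \eqref{eq:flip} we
  may assume that $x'_p=0$ and $x'_q=1$. It follows that
  $x'_i=|x'_i-x'_p|=|x_i-x_p|=x_i$ for all $i$. Finally, row $q$ minus
  row $p$ is $y$ in $M$ and $y'$ in $M'$, so $y'-y=(r_q-r_p)\one$.
  Both $y$ and $y'$ have minimum $0$, whence $y'=y$.
\end{proof}

\begin{example}
  For $x=(-2,1,3)$ and $y=(0,2,3,7)$, we have
  \[
  A(x,y)=
  \begin{pmatrix} -2&-2&-2&-2\\ 0&1&1&1\\ 0&2&3&3\end{pmatrix}.
  \]
  The proof of Lemma~\ref{le:exist} raises $-2$ to $0$, lowers $7$ to
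  $3$, and divides by $3$. The outcome is the pair $(0,\frac13,1)$,
  $(0,\frac23,1,1)$. By Lemma~\ref{le:unique}, the only other pair in
  $\Sigma_3\times\Sigma_4$ representing this matrix is its mirror
  image $(1,\frac23,0)$, $(1,\frac13,0,0)$.
\end{example}

\subsection{Proof of Theorem~\ref{th:manifold}}

By Lemmas~\ref{le:exist} and~\ref{le:unique}, the map
$(x,y)\mapsto\nu(A(x,y))$ induces a continuous bijection
\[
(\Sigma_d\times\Sigma_n)/\Z_2\longrightarrow B_{d,n}.
\]
Its domain is compact and its target is Hausdorff, so it is a
homeomorphism. \qed

\section{The integral homology}\label{se:homology}

By a \emph{free $\Z_2$-complex} we mean a finite CW complex $X$ with
an involution $\iota$ that maps each cell onto a different cell. Let
$\W$ be its cellular chain complex over $\Z$. For $\epsilon=\pm1$, put
\[
\W^\epsilon=\W/(\iota-\epsilon)\W,
\]
abbreviated to $\W^+$ and $\W^-$ as in \cite{HJ}. Each of these is
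free abelian with one generator for every orbit of cells, and $\W^+$
is the cellular chain complex of $X/\Z_2$.

\subsection{The hemispherical cell structure}

The sphere $S^N$ with the antipodal map is a free $\Z_2$-complex whose
cells are hemispheres $\sigma_j$ and $\iota\sigma_j$ of dimension $j$,
for $0\le j\le N$. The boundary of $\sigma_{j+1}$ is a fundamental
cycle of $S^j$, on which $\iota$ acts by $(-1)^{j+1}$. With suitable
orientations, therefore,
\begin{equation}\label{eq:hemi}
  \partial\sigma_{j+1}=\sigma_j+(-1)^{j+1}\iota\sigma_j.
\end{equation}

\begin{lemma}\label{le:sphere}
  For $X=S^N$, the homology of $\W^\epsilon$ is the direct sum of
  \begin{itemize}
  \item $\Z$ in degree $0$, if $\epsilon=1$;
  \item $\Z_2$ in each degree $j$ with $0\le j<N$ and
    $\epsilon=(-1)^{j+1}$;
  \item $\Z$ in degree $N$, if $\epsilon=(-1)^{N+1}$.
  \end{itemize}
\end{lemma}

\begin{proof}
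  The complex $\W^\epsilon$ has basis $\sigma_0,\dots,\sigma_N$. By
  \eqref{eq:hemi}, $\partial\sigma_{j+1}$ is $2\sigma_j$ if
  $\epsilon=(-1)^{j+1}$, and $0$ otherwise. So the generators fall
  into consecutive pairs, each contributing $\Z_2$, except that
  $\sigma_0$ is unpaired if $\epsilon=1$ and $\sigma_N$ is unpaired if
  $\epsilon=(-1)^{N+1}$.
\end{proof}

\subsection{Filling in one sphere}

The next statement is the extension to general complexes announced in
the abstract of \cite{HJ}. It costs nothing more than the case of a
sphere.

\begin{proposition}\label{pr:split}
  Let $X$ be a free $\Z_2$-complex of dimension at most $D$, let
  $\Z_2$ act diagonally on $S^D\times X$, and put
  $\epsilon=(-1)^{D+1}$. Then, for all $i$,
  \[
  H_i\bigl((S^D\times X)/\Z_2\bigr)\cong
  H_i(\W^+)\oplus H_{i-D}(\W^\epsilon).
  \]
\end{proposition}

\begin{proof}
  Let $E$ be the unit ball in $\R^{D+1}$, obtained from the
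  hemispherical $S^D$ by adding one cell $\tau$, and consider the CW
  pair
  \[
  Y=(E\times X)/\Z_2\ \supset\ Q=(S^D\times X)/\Z_2.
  \]
  Shrinking $E$ radially deforms $Y$ onto $X/\Z_2$, so
  $H_i(Y)\cong H_i(\W^+)$.

  The cellular chain complex of $(E\times X,S^D\times X)$ is
  $\tau\otimes\W$, with
  $\partial(\tau\otimes w)=\epsilon\,\tau\otimes\partial w$. The map
  $-\mathrm{id}$ of $\R^{D+1}$ has determinant $\epsilon$, so the
  involution sends $\tau\otimes w$ to $\epsilon\,\tau\otimes\iota w$.
  Passing to orbits identifies these two chains and leaves
  $\tau\otimes\W^\epsilon$. Hence
  $H_{i+1}(Y,Q)\cong H_{i-D}(\W^\epsilon)$.

  In particular, $H_i(Y)=0$ for $i>D$ and $H_i(Y,Q)=0$ for $i\le D$.
  All the maps $H_i(Y)\to H_i(Y,Q)$ are therefore zero, and the long
  exact sequence of the pair breaks into short exact sequences
  \[
  0\longrightarrow H_{i-D}(\W^\epsilon)\longrightarrow H_i(Q)
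  \longrightarrow H_i(\W^+)\longrightarrow 0.
  \]
  For $i\ne D$, one of the outer groups vanishes. For $i=D$, the group
  $H_D(\W^+)$ is free, because $\W^+$ is a complex of free abelian
  groups with nothing in degree $D+1$. So each sequence splits.
\end{proof}

When $D$ is odd, the right-hand side in Proposition~\ref{pr:split} is
the homology of $S^D\times(X/\Z_2)$. This accounts for the
observation in \cite{HJ} that $B_{d,n}$ has the homology of
$S^{d-2}\times\RP^{n-2}$ when $d\ge n$ and $d$ is odd.

\subsection{Proof of Theorem~\ref{th:homology}}

Both $(S^{d-2}\times S^{n-2})/\Z_2$ and the claimed answer are
symmetric in $d$ and $n$, so we may assume that $d\ge n$. By
Theorem~\ref{th:manifold}, we can apply Proposition~\ref{pr:split}
with $D=d-2$ and $X=S^{n-2}$. Lemma~\ref{le:sphere} evaluates the two
summands.

The first summand, $H_i(\W^+)$, gives $\Z$ in degree $0$, which
disappears in reduced homology. It also gives $\Z_2$ in each odd
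degree $i$ with $1\le i\le n-3$, and $\Z$ in degree $n-2$ if $n$ is
odd.

In the second summand, $H_{i-D}(\W^\epsilon)$, we have
$\epsilon=(-1)^{D+1}$ and $j=i-D$. The condition $\epsilon=1$ says
that $d$ is odd, and the condition $\epsilon=(-1)^{j+1}$ says that $i$
is even. We thus obtain $\Z$ in degree $d-2$ if $d$ is odd, $\Z_2$ in
each even degree $i$ with $d-2\le i\le d+n-5$, and $\Z$ in degree
$d+n-4$ if $d+n$ is even. Together, these are the groups listed in the
theorem. \qed

\end{document}
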